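\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CT}{\mathrm{CT}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The Atiyah--Hirzebruch Theorem for Tori of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atiyah and Hirzebruch showed that a spin manifold has a nonzero multiple which is bordant to a manifold with an effective circle action if and only if its $\Ah$-genus vanishes. We solve the same problem for tori of every rank. In dimension $2n=4m\geq 8$, the $\Ah$-genus remains the only obstruction up to rank $n-2$. In rank $n-1$ the condition is that the elliptic genus is a multiple of a certain Eisenstein series, and in rank $n$ it is that the elliptic genus vanishes. For rank $n-1$ we also obtain a divisibility theorem for the signature and, when the signature is nonzero, a factorial lower bound for the number of fixed points.
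\end{abstract}

\maketitle

\section{Introduction and Main Results}

A classical theorem of Atiyah and Hirzebruch \cite{AH} asserts that
\begin{align}\label{AH}
\Ah(M)=0
\end{align}
for every closed connected spin manifold $M$ with a nontrivial circle action. In the same paper they proved a converse: if \eqref{AH} holds, then a nonzero multiple of $M$ is spin bordant to a manifold with a circle action that is nontrivial on each component. All manifolds and actions in this paper are smooth, and $T^r=(S^1)^r$ denotes the torus of rank $r$. We put
$$e(u):=e^{2\pi iu}, \quad q:=e(\tau) \quad (\operatorname{Im}\tau>0), \quad \Lambda:=2\pi i(\Z+\Z\tau).$$

The vanishing theorem \eqref{AH} is now understood as part of the theory of elliptic genera. Let $s(z)=z+O(z^3)$ be the odd power series with
\begin{align}\label{ode}
s'(z)^2=1-2\delta s(z)^2+\eps s(z)^4.
\end{align}
The \emph{elliptic genus} of Ochanine \cite{Ochanine} is the genus
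$$\varphi:\Omega_*^{SO}\otimes\Q\longrightarrow \Q[\delta,\eps]$$
with characteristic series $z/s(z)$. We give $\delta$ and $\eps$ the weights $2$ and $4$, so that $\varphi(M)$ has weight $n$ when $\dim M=2n$. For instance,
\begin{align}\label{values}
\varphi(\CP^2)=\delta, \quad \varphi(\CP^4)=\tfrac12(3\delta^2-\eps), \quad \varphi(\HP^2)=\eps.
\end{align}
The signature and the $\Ah$-genus are the values of $\varphi$ at $(\delta,\eps)=(1,1)$ and $(-\frac18,0)$. Thus \eqref{AH} says that $\eps$ divides $\varphi(M)$.

Let $\wp$ be the Weierstrass function of $\Lambda$, and let $e_1=\wp(\pi i)$, $e_2$, $e_3$ be its values at the half periods. The substitution
\begin{align}\label{delta-eps}
\delta=-\tfrac32e_1=\tfrac14+6q+\cdots, \quad \eps=(e_1-e_2)(e_1-e_3)=\tfrac1{16}-q+\cdots
\end{align}
identifies $\C[\delta,\eps]$ with the ring of modular forms on $\Gamma_0(2)$. The form $\eps$ vanishes at the cusp $0$, and $\delta$ does not. We refer to \cite{HBJ} for these facts. Witten \cite{Witten} predicted that $\varphi$ is rigid for circle actions on spin manifolds, and this was proved by Taubes \cite{Taubes} and by Bott and Taubes \cite{BT}.

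Rigidity has been used to obtain further vanishing theorems from larger symmetry groups. Dessai \cite{Dessai05} showed that the twisted index $\Ah(M,TM_\C)$ vanishes if $M$ is a spin manifold of dimension greater than $8$ with positive sectional curvature and an effective isometric action of $T^2$. Many results of this type are surveyed in \cite{Dessai16}. Wiemeler \cite{Wiemeler} proved the vanishing of the Witten genus for string manifolds with an effective action of $T^r$ when $r>b_2(M)$. These theorems combine the rank of the torus with a hypothesis on curvature or cohomology. Our purpose is to find out what the rank implies by itself.

\begin{question}\label{question}
Given $r\geq 1$, which closed spin manifolds have a nonzero multiple that is spin bordant to a connected manifold with an effective action of $T^r$?
\end{question}

The spin bordism groups are finite in dimensions not divisible by $4$, and in dimension $4$ they are detected by $\Ah$. We therefore take the dimension to be $2n$ with $n\geq 4$ even. The two ends of the range of $r$ are within reach of earlier work. The kernel of $\Ah$ is rationally the ideal generated by the spaces $\HP^k$ with $k\geq 2$, and these carry effective actions of $T^3$. So the answer for $r\leq 3$ is \eqref{AH}. For $r=n$ the whole elliptic genus vanishes (see \cite{HS,HM}), and the converse is a toric version of Ochanine's description of $\ker\varphi$ by projective bundles \cite{Ochanine}. For $4\leq r\leq n-1$ we know of no previous answer. In particular, we have not found in the literature either a spin manifold with an effective action of $T^4$ and $\Ah(M,TM_\C)\neq 0$, or a proof that there is none.

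The answer involves the Eisenstein series
\begin{align}\label{G-defn}
G_n:=\sum_{\omega\in \pi i+\Lambda}\frac{1}{\omega^n}
=-\frac{(2^n-1)B_n}{n!}+\frac{2}{(n-1)!}\sum_{d,j\geq 1}(-1)^dd^{n-1}q^{dj},
\end{align}
where $n\geq 4$ is even and $B_n$ is the Bernoulli number. Under \eqref{delta-eps} we have $s(z)^{-2}=\wp(z)-e_1$, and hence $\wp(z+\pi i)-e_1=\eps s(z)^2$. Comparing Taylor coefficients gives
\begin{align}\label{G-poly}
G_n=\frac{\eps}{n-1}\,[z^{n-2}]\,s(z)^2\in \eps\,\Q[\delta,\eps].
\end{align}
The first three are
$$G_4=\frac{\eps}{3}, \quad G_6=-\frac{2\delta\eps}{15}, \quad G_8=\frac{\eps(8\delta^2+9\eps)}{315}.$$

Suppose that $T^{n-1}$ acts effectively on a connected oriented manifold of dimension $2n$, and let $p$ be an isolated fixed point. Write the tangent space at $p$ as a sum of complex lines with weights $w_1,\dots,w_n\in\Z^{n-1}$, in such a way that the complex orientation is the given one. Up to sign there is a unique relation
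$$a_1w_1+\cdots+a_nw_n=0, \quad a_i\in \Z, \quad \gcd(a_1,\dots,a_n)=1.$$
This is the basic local invariant of such an action (cf.\ \cite{Ayzenberg}). We define
\begin{align}\label{c-defn}
c(p):=\begin{cases} (a_1a_2\cdots a_n)^{-1} & \text{if all the $a_i$ are odd,}\\ 0 & \text{otherwise.}\end{cases}
\end{align}
Any other choice changes an even number of signs, so $c(p)$ is well defined.

\begin{theorem}\label{thm-formula}
Let $n\geq 4$ be even.
\begin{enumerate}[\rm(1)]
\item If $T^{n-1}$ acts effectively on a closed connected spin manifold $M$ of dimension $2n$, then
\begin{align}\label{formula}
\varphi(M)=\Big(\sum_p c(p)\Big)G_n,
\end{align}
where $p$ runs over the isolated fixed points.
\item There is such a manifold $X_n$ for which $\varphi(X_n)$ is a positive multiple of $G_n$ and the action lifts to the spin structure.
\end{enumerate}
\end{theorem}

For example, the standard action of $T^3$ on $\HP^2$ has three fixed points, each with $c(p)=1$, and $\varphi(\HP^2)=3G_4$. No assumption is made in Theorem \ref{thm-formula} on the isotropy groups, and fixed surfaces are allowed.

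Our main result answers Question \ref{question} for all ranks.

\begin{theorem}\label{thm-main}
Let $M$ be a closed spin manifold of dimension $2n$, where $n\geq 4$ is even, and let $1\leq r\leq 2n$. Some nonzero multiple of $M$ is spin bordant to a closed connected manifold with an effective action of $T^r$ if and only if
\begin{enumerate}[\rm(1)]
\item $\Ah(M)=0$, when $r\leq n-2$;
\item $\varphi(M)\in \Q\, G_n$, when $r=n-1$;
\item $\varphi(M)=0$, when $r=n$;
\item all Pontryagin numbers of $M$ vanish, when $r>n$.
\end{enumerate}
\end{theorem}

Thus a torus of rank $n-2$ imposes no more linear relations on the Pontryagin numbers than a circle does. Conditions (1) and (2) first differ in dimension $16$. The manifold $\HP^2\times\HP^2$ has an effective action of $T^6$, but its elliptic genus $\eps^2$ is not a multiple of $G_8$. Hence no nonzero multiple of it is bordant to a connected spin manifold with an effective action of $T^7$.

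Section \ref{sec-formula} contains the proof of Theorem \ref{thm-formula}. We average constant terms in the fixed point formula to obtain \eqref{formula}, and we construct $X_n$ by closing up a degenerating family of abelian varieties. Theorem \ref{thm-main} is proved in Section \ref{sec-main}. The rank $n-2$ arises there because products of two of the series $G_n$ supply all the modular forms that are still missing. In Section \ref{sec-remarks} we derive the consequences for the signature and mention some remaining problems.

\section{Proof of Theorem \ref{thm-formula}}\label{sec-formula}

\subsection{Constant terms}
Fix $\tau$ and let $S(z):=1/s(z)$, so that $S(z)^2=\wp(z)-e_1$. This function is meromorphic on $\C$. Its poles are simple and lie at the points of $\Lambda$, its residue at $0$ is $1$, and
\begin{align}\label{S-period}
S(z+2\pi i)=S(z), \quad S(z+2\pi i\tau)=-S(z).
\end{align}
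For $k\in\Z$ and $y\in\R\setminus\Z$ we put
$$g_k(y):=-(-1)^{\lfloor y\rfloor}\frac{q^{k\{y\}}}{1+q^k},$$
where $\{y\}=y-\lfloor y\rfloor$ and $q^u=e(u\tau)$. The following lemma is a form of Kronecker's double Fourier expansion (see \cite{Weil}).

\begin{lemma}\label{lem-Fourier}
For $\theta\in\R$ and $y\in\R\setminus\Z$ we have the absolutely convergent expansion
\begin{align}\label{S-Fourier}
S\big(2\pi i(\theta+\tau y)\big)=\sum_{k\in\Z}g_k(y)e(k\theta).
\end{align}
With $C=(1-|q|)^{-1}$ we have
\begin{align}\label{g-bound}
|g_k(y)|\leq C\,|q|^{|k|\{\sgn(k)y\}},
\end{align}
and the Fourier series of the $2$-periodic function $g_k$ is
\begin{align}\label{g-Fourier}
g_k(y)\sim\sum_{\mu\in\Z+\frac12}\frac{e(\mu y)}{2\pi i(k\tau-\mu)}.
\end{align}
\end{lemma}

\begin{proof}
Put $u=e^z$, and let $\sum c_ku^k$ be the Laurent series of $S$ on $|q|<|u|<1$. By \eqref{S-period}, its Laurent series on $1<|u|<|q|^{-1}$ is $-\sum c_kq^ku^k$. The residue theorem gives $-c_kq^k-c_k=1$. This proves \eqref{S-Fourier} for $0<y<1$, and the general case follows from \eqref{S-period}.

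The bound \eqref{g-bound} is clear for $k\geq 0$. For $k<0$ it follows after multiplying the numerator and the denominator by $q^{-k}$. Since $g_k(y+1)=-g_k(y)$, only frequencies $\mu\in\Z+\frac12$ occur in the Fourier series, and for these we have
$$\int_0^1 g_k(y)e(-\mu y)\,dy=-\frac{1}{1+q^k}\cdot\frac{-q^k-1}{2\pi i(k\tau-\mu)}=\frac{1}{2\pi i(k\tau-\mu)}. \qedhere$$
\end{proof}

Let $F$ be a meromorphic function on $\C^r$ with period lattice containing $2\pi i(\Z^r+2\tau\Z^r)$. For those $y\in\R^r$ for which the integrand has no poles, we define the constant term
$$\CT_y[F]:=\int_{(\R/\Z)^r}F\big(2\pi i(\theta+\tau y)\big)\,d\theta.$$
When this is defined almost everywhere and bounded, we denote by $\langle F\rangle$ its mean value over $y\in(\R/2\Z)^r$. We regard weights $w\in\Z^r$ as linear forms on $\C^r$.

\begin{lemma}\label{lem-mean}
Let $n\geq 4$ be even. Let $w_1,\dots,w_n\in\Z^r$ be nonzero vectors which span $\Q^r$, and put $F(x)=\prod_{i=1}^nS(w_i(x))$.
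\begin{enumerate}[\rm(1)]
\item If $r=n$, then $\langle F\rangle=0$.
\item If $r=n-1$ and $\sum a_iw_i=0$ is the primitive relation, then $\langle F\rangle=(a_1\cdots a_n)^{-1}G_n$ when all the $a_i$ are odd, and $\langle F\rangle=0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\{\mathbf{k}\in\Z^n:\sum k_iw_i=0\}$. Then $R=0$ in case (1) and $R=\Z\mathbf{a}$ in case (2). Suppose that no $w_i(y)$ is an integer. By \eqref{S-Fourier} we have
\begin{align}\label{CT-sum}
\CT_y[F]=\sum_{\mathbf{k}\in R}\ \prod_{i=1}^n g_{k_i}(w_i(y)).
\end{align}
Consider a term with $\mathbf{k}=k\mathbf{a}$ and $k\neq 0$. The number
$$\sum_{i=1}^n|a_i|\,\{\sgn(ka_i)w_i(y)\}$$
is positive, and it is congruent modulo $\Z$ to $\sgn(k)\sum a_iw_i(y)=0$. Therefore it is at least $1$. By \eqref{g-bound} the term is at most $C^n|q|^{|k|}$ in absolute value. So \eqref{CT-sum} is bounded and may be averaged term by term.

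Fix $\mathbf{k}\in R$ and replace each $g_{k_i}$ by its Fej\'er means. These are uniformly bounded and converge to $g_{k_i}$ off $\Z$. For $\boldsymbol{\mu}\in(\Z+\frac12)^n$, the mean of $e(\sum\mu_iw_i(y))$ is $1$ if $2\boldsymbol{\mu}\in R$ and $0$ otherwise. In case (1), and in case (2) when some $a_i$ is even, no vector of $R$ has all its entries odd. Hence every term of \eqref{CT-sum} has mean zero.

If all the $a_i$ are odd, then the vectors $\boldsymbol{\mu}$ that contribute are $\nu\mathbf{a}$ with $\nu\in\Z+\frac12$. By \eqref{g-Fourier} and dominated convergence we obtain
$$\langle F\rangle=\sum_{k\in\Z}\ \sum_{\nu\in\Z+\frac12}\ \prod_{i=1}^n\frac{1}{2\pi i\,a_i(k\tau-\nu)}=\frac{G_n}{a_1\cdots a_n}. \qedhere$$
\end{proof}

\subsection{The fixed point formula}
Let $T^r$ act on a closed spin manifold $M$. For a component $Z$ of the fixed set, choose an invariant complex structure on the normal bundle and orient $Z$ accordingly. Let $\pm\xi_j$ be the formal roots of $TZ$, and let $\eta_i$ be the Chern roots of the normal bundle, with corresponding weights $w_i$. Put
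$$\Phi_Z(x):=\int_Z\prod_j\xi_jS(\xi_j)\prod_iS(w_i(x)+\eta_i), \quad x\in\C^r.$$
The rigidity theorem \cite{Taubes,BT} states that
\begin{align}\label{rigid}
\sum_Z\Phi_Z(x)=\varphi(M)
\end{align}
identically in $x$. It is usually formulated for $r=1$, and the general case follows from this one. Indeed, the action has finitely many isotropy groups. So for $v\in\Z^r$ outside a finite union of proper subspaces, the circle generated by $v$ has the same fixed set as $T^r$, and \eqref{rigid} holds on the line $\C v$. These lines contain a dense subset of $\R^r$, and the left side of \eqref{rigid} is meromorphic.

\begin{proof}[Proof of Theorem \ref{thm-formula}\,(1)]
Since $M$ is connected and the action is effective, the weights along each fixed component span $\Q^{n-1}$. Hence each component is a point or a surface.

If $Z$ is a surface, then its normal bundle is a sum of line bundles whose weights $w_1,\dots,w_{n-1}$ are linearly independent. As $\xi S(\xi)=1+O(\xi^2)$, we have
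$$\Phi_Z(x)=\sum_{i=1}^{n-1}\eta_i[Z]\,S'(w_i(x))\prod_{j\neq i}S(w_j(x)).$$
By linear independence, the constant term of each product is the product of the constant terms of its factors. The constant term of $S'$ is zero, so $\langle\Phi_Z\rangle=0$.

If $Z=\{p\}$ is a point, then $\Phi_Z=\prod_{i=1}^nS(w_i(x))$, and Lemma \ref{lem-mean}\,(2) gives $\langle\Phi_Z\rangle=c(p)G_n$. Applying $\langle\,\cdot\,\rangle$ to \eqref{rigid}, we obtain \eqref{formula}.
\end{proof}

\begin{rem}\label{rem-torus}
If $T^n$ acts effectively on a closed connected spin manifold $M$ of dimension $2n$, then every fixed point is isolated and has independent weights. Lemma \ref{lem-mean}\,(1) and \eqref{rigid} then recover the known fact that $\varphi(M)=0$.
\end{rem}

\subsection{Construction of \texorpdfstring{$X_n$}{Xn}}
We use Mumford's toric construction of degenerating abelian varieties \cite{Mumford}, and we verify directly the few properties that we need.

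Put $r=n-1$. The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut $\R^r$ into the simplices
$$\lambda+\operatorname{conv}\big(0,\ \mathbf{e}_{\pi(1)},\ \mathbf{e}_{\pi(1)}+\mathbf{e}_{\pi(2)},\ \dots,\ \mathbf{e}_{\pi(1)}+\cdots+\mathbf{e}_{\pi(r)}\big),$$
where $\lambda\in\Z^r$, $\pi$ is a permutation, and the $\mathbf{e}_i$ are the standard basis vectors. These simplices are unimodular, and there are $r!$ of them modulo $\Z^r$. The cones over their faces, placed in $\R^r\times\{1\}$, form an infinite regular fan in $\R^{r+1}$. Let $Y$ be the corresponding toric manifold, which has complex dimension $n$.

Let $(z,t)\in(\C^*)^r\times\C^*$ be the coordinates on the dense torus of $Y$. A simplex $\sigma$ with vertices $v_0,\dots,v_r$ gives a chart $U_\sigma\cong\C^n$ with coordinates $u_0,\dots,u_r$, in which
\begin{align}\label{chart}
z=u_0^{v_0}\cdots u_r^{v_r}, \quad t=u_0\cdots u_r.
\end{align}
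In particular $t$ is a holomorphic function on $Y$. Translation by $\lambda\in\Z^r$ preserves the triangulation, so the map $(z,t)\mapsto(t^\lambda z,t)$ extends to an automorphism of $Y$. This action of $\Z^r$ commutes with the action of $T^r$ which multiplies $z$ and fixes $t$.

\begin{lemma}\label{lem-Mumford}
The group $\Z^r$ acts freely and properly on $\{|t|<1\}\subset Y$, and the quotient
$$Y_0:=\{|t|\leq\tfrac12\}/\Z^r$$
is a compact manifold with boundary.
\end{lemma}

\begin{proof}
On the set $\{0<|t|<1\}$ define
$$\rho:=\frac{(\log|z_1|,\dots,\log|z_r|)}{\log|t|}\in\R^r.$$
The element $\lambda$ changes $\rho$ to $\rho+\lambda$. By \eqref{chart}, the barycentric coordinates of $\rho$ with respect to $\sigma$ are $b_j=\log|u_j|/\log|t|$.

Near any point of $U_\sigma$ with $|t|<1$, the functions $\log|u_j|$ are bounded above and $\log|t|$ is bounded above by a negative number. Hence the $b_j$ are bounded below. Their sum is $1$, so they are bounded. It follows that $\rho$ is bounded on $K\cap\{t\neq 0\}$ for every relatively compact open subset $K$ of $\{|t|<1\}$. Since $\{t\neq0\}$ is dense, $K$ meets only finitely many of its translates. Thus the action is proper, and it is free because $\Z^r$ has no torsion.

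Let $D_\sigma\subset U_\sigma$ be the compact set on which $|t|\leq\frac12$ and all $|u_j|\leq 1$. A point with $0<|t|\leq\frac12$ lies in $D_\sigma$ if and only if $\rho\in\sigma$. The sets $D_\sigma$ form finitely many orbits, so their union is closed by properness. It contains a dense subset of $\{|t|\leq\frac12\}$ and therefore equals this set. Hence $Y_0$ is compact. Finally, $\frac12$ is a regular value of $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-formula}\,(2)]
By \eqref{chart}, the form
$$dt\wedge\frac{dz_1}{z_1}\wedge\cdots\wedge\frac{dz_r}{z_r}=\pm\,du_0\wedge\cdots\wedge du_r$$
is holomorphic and nowhere zero on $Y$. It is invariant under $\Z^r$ and $T^r$. Together with an invariant Hermitian metric, it gives $Y_0$ a $T^r$-invariant $SU(n)$-structure, and hence a $T^r$-equivariant spin structure.

On the chart $U_\sigma$, the torus $T^r$ acts as the group of diagonal matrices in $SU(n)$. The origin is the only fixed point, and the relation among its weights is $w_1+\cdots+w_n=0$. Thus $Y_0$, with its complex orientation, has exactly $(n-1)!$ fixed points, and each has $c(p)=1$.

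The action on $\partial Y_0$ is free, and $(\rho,\arg t)$ identifies the quotient $B=\partial Y_0/T^r$ with the $n$-dimensional torus $(\R^r/\Z^r)\times S^1$. The equivariant spin structure descends to $B$. So the principal bundle $\partial Y_0\to B$ defines a class
$$\beta\in\Omega_n^{\mathrm{Spin}}(BT^r).$$
We claim that $\beta$ has finite order. Rationally this bordism group is detected by the characteristic numbers formed from the Pontryagin classes of $B$ and the Chern classes $x_1,\dots,x_r\in H^2(B)$ of the bundle (see \cite{Stong}). The Pontryagin classes of the torus $B$ vanish. Over any proper open arc of the circle $|t|=\frac12$, a branch of $\log t$ gives the section
$$(\rho,t)\longmapsto(t^{\rho_1},\dots,t^{\rho_r},t)$$
of the bundle. Hence $B$ is covered by two open sets over which the bundle is trivial, and so all products $x_ix_j$ are zero. Since $n>2$, every characteristic number vanishes, and the claim follows.

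Choose $N\geq 1$ with $N\beta=0$. There are a compact spin manifold $W$ and a principal $T^r$-bundle $P\to W$ whose boundary consists of $N$ copies of $\partial Y_0\to B$. The spin structure of $W$ pulls back to an equivariant spin structure on $P$. Gluing $-P$ to $N$ copies of $Y_0$, we obtain a closed $T^r$-manifold with an equivariant spin structure, and the gluing creates no new fixed points. Let $X_n$ be a component which contains a fixed point. The action on $X_n$ is effective and every fixed point has $c(p)=1$. By \eqref{formula}, $\varphi(X_n)$ is a positive multiple of $G_n$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-main}

We identify $\Omega_*^{\mathrm{Spin}}\otimes\Q$ with $\Omega_*^{SO}\otimes\Q$ and denote this ring by $\Omega_*$. Its elements are detected by Pontryagin numbers. It is a polynomial ring with one generator in each dimension $4j$. A manifold of dimension $4j$ may be taken as a generator if and only if its Milnor number, the integral of the sum of the $2j$-th powers of the formal roots, is nonzero \cite{Stong,HBJ}.

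\subsection{The kernel of the elliptic genus}
The next statement adapts Ochanine's generators \cite{Ochanine} of $\ker\varphi$ to our situation.

\begin{prop}\label{prop-kernel}
Let $n\geq 4$ be even. The kernel of $\varphi$ in $\Omega_{2n}$ is spanned by smooth projective toric varieties which are spin.
\end{prop}

\begin{proof}
Let $K_{2n}\subset\Omega_{2n}$ be the span of these varieties. By Remark \ref{rem-torus}, $\varphi$ vanishes on $K_{2n}$.

Let $B$ be a product of complex projective spaces of total complex dimension $n-3$. For $\mathbf{x}=(x_0,\dots,x_3)\in H^2(B;\Z)^4$, let $P(\mathbf{x})\to B$ be the $\CP^3$-bundle associated with the sum of the line bundles with Chern classes $x_i$. It is a smooth projective toric variety. Its cohomology ring is $H^*(B)[y]/\prod_i(y+x_i)$, and its stable Chern roots are those of $B$ together with the four classes $y+x_i$. In particular $P(\mathbf{x})$ is spin whenever
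\begin{align}\label{parity}
x_0+x_1+x_2+x_3\equiv c_1(B)\pmod 2.
\end{align}
The Pontryagin numbers of $P(\mathbf{x})$ are polynomials in $\mathbf{x}$. So $\mathbf{x}\mapsto[P(\mathbf{x})]$ is a polynomial map to $\Omega_{2n}/K_{2n}$ which vanishes on the set \eqref{parity}. This set is a coset of a sublattice of finite index, and therefore the map vanishes identically. That is, $[P(\mathbf{x})]\in K_{2n}$ for every $\mathbf{x}$.

For $j\geq 3$ let $P_j$ be the bundle $P(x,0,0,0)$ over $\CP^{2j-3}$, where $x$ is the hyperplane class. Integration over the fibre is a sum of residues in $y$, and
$$\sum\operatorname{Res}\frac{(y+x)^{2j}+3y^{2j}}{y^3(y+x)}\,dy=\left(\binom{2j-1}{2}-3\right)x^{2j-3}.$$
The roots of the base do not contribute, so the Milnor number of $P_j$ is $\binom{2j-1}{2}-3\neq 0$. Hence
$$\Omega_*=\Q[\CP^2,\CP^4,P_3,P_4,\dots].$$
We have $\varphi(P_j)=0$, while $\varphi(\CP^2)$ and $\varphi(\CP^4)$ are algebraically independent by \eqref{values}. Thus $\ker\varphi$ is the ideal generated by the $P_j$. This ideal is spanned by the manifolds $P_j\times B'$ with $B'$ a product of complex projective spaces, and each of them is of the form $P(\mathbf{x})$.
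\end{proof}

\subsection{Products of Eisenstein series}
The following result is due to Tasaka \cite{Tasaka}, who built on work of Imamo\={g}lu and Kohnen \cite{IK} on sums of squares. For completeness we include a proof, which uses Rankin's method and periods in the manner of Kohnen and Zagier \cite{KZ}.

\begin{prop}\label{prop-span}
Let $n\geq 4$ be even. The part of weight $n$ of the ideal $\eps\,\Q[\delta,\eps]$ is spanned over $\Q$ by $G_n$ and the products $G_aG_b$ with $a,b\geq 4$ even and $a+b=n$.
\end{prop}

\begin{proof}
By \eqref{G-poly} these forms lie in the ideal, so it suffices to prove the assertion over $\C$. The part of weight $n$ of $\eps\,\C[\delta,\eps]$ consists of the forms which vanish at the cusp $0$. As $G_n$ does not vanish at $\infty$, it equals $\C G_n\oplus\mathcal{S}_n$, where $\mathcal{S}_n$ is the space of cusp forms on $\Gamma_0(2)$. For $n=4,6$ it has dimension one, so we assume that $n\geq 8$.

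The form $G_n$ is orthogonal to $\mathcal{S}_n$ for the Petersson product. Hence it is enough to show that a cusp form $f=\sum f_dq^d\in\mathcal{S}_n$ which is orthogonal to all the products $G_aG_b$ is zero.

We first translate this hypothesis into the vanishing of $L$-values. The form $G_a$ is a nonzero multiple of $E_a(\tau,0)$, where
$$E_a(\tau,u):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(2)}(c\tau+d)^{-a}(\operatorname{Im}\gamma\tau)^u, \quad \gamma=\begin{pmatrix}*&*\\ c&d\end{pmatrix}.$$
This series converges absolutely for $\operatorname{Re}u>-1$. In that half plane the Petersson product $I(u)$ of $f$ with $G_b(\tau)E_a(\tau,\bar u)$ is holomorphic, and $I(0)=0$. For large $\operatorname{Re}u$, unfolding and \eqref{G-defn} give
\begin{align}\label{unfold}
I(u)=\frac{2\,\Gamma(n-1+u)}{(b-1)!\,(4\pi)^{n-1+u}}\,D(u), \quad D(u):=\sum_{d,j\geq 1}\frac{(-1)^df_{dj}}{d^{a+u}j^{n-1+u}}.
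\end{align}
Thus $D(u)$ continues holomorphically to $\operatorname{Re}u>-1$, and $D(0)=0$.

Let $H_j$ be the Hecke operators on $\mathcal{S}_n$, so that
$$(H_jf)_d=\sum_{\substack{l\mid(d,j)\\ l\ \mathrm{odd}}}l^{n-1}f_{dj/l^2}.$$
Finitely many coefficients determine an element of $\mathcal{S}_n$, so Hecke's bound gives $\|H_j\|=O(j^{n/2})$. Hence the operator
$$H(u):=\sum_{j\geq 1}j^{1-n-u}H_j$$
is holomorphic for $\operatorname{Re}u>-1$, and it is invertible there by its absolutely convergent Euler product. For $g=\sum g_dq^d\in\mathcal{S}_n$ the series $L(g,u):=\sum(-1)^dg_dd^{-u}$ continues to an entire function. For large $\operatorname{Re}u$ the formula for $H_j$ gives
$$L\big(H(u)f,\,a+u\big)=D(u)\sum_{l\ \mathrm{odd}}l^{-a-2u}.$$
Put $g=H(0)f$. By analytic continuation to $u=0$ we obtain
\begin{align}\label{L-zero}
L(g,a)=0, \quad a=4,6,\dots,n-4.
\end{align}
It remains to show that $g=0$.

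Let $h(z):=g(\frac{z+1}{2})=\sum(-1)^dg_de^{\pi idz}$. The transformation law of $g$ under $\tau\mapsto\frac{\tau-1}{2\tau-1}$ shows that $h(-1/z)=z^nh(z)$. Thus $h$ is a cusp form on the theta group $\Gamma_\theta$, which is generated by $z\mapsto z+2$ and $z\mapsto-1/z$. Define
$$p_j:=\int_0^{i\infty}h(z)z^j\,dz, \quad R(X):=\int_0^{i\infty}h(z)(z-X)^{n-2}\,dz.$$
Since $p_j$ is a multiple of $L(g,j+1)$, equation \eqref{L-zero} says that $p_j=0$ for odd $j$ with $3\leq j\leq n-5$. The substitution $z\mapsto-1/z$ gives $p_1=p_{n-3}$.

The map $z\mapsto\pm2-1/z$ fixes $\pm1$, sends $0$ to $\infty$, and preserves the differential $h(z)(z\mp1)^{n-2}dz$. So the integrals of this differential from $\pm1$ to $0$ and from $\pm 1$ to $i\infty$ agree, which means that $R(\pm1)=0$. Therefore
$$0=R(-1)-R(1)=2\sum_{j\ \mathrm{odd}}\binom{n-2}{j}p_j=4(n-2)p_1.$$
All the periods $p_j$ with $j$ odd and $1\leq j\leq n-3$ now vanish, so $R(X)=R(-X)$.

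The function $h^*(z):=\overline{h(-\bar z)}$ is also a cusp form on $\Gamma_\theta$. The pair $(h,\overline{h^*})$ defines the cocycle
$$\gamma\longmapsto\int_{\gamma(i\infty)}^{i\infty}\Big(h(z)(z-X)^{n-2}\,dz+\overline{h^*(z)}\,(\bar z-X)^{n-2}\,d\bar z\Big)$$
with values in the polynomials of degree at most $n-2$. Its value at $z\mapsto z+2$ is $0$, and its value at $z\mapsto-1/z$ is $R(X)-R(-X)=0$. By the Eichler--Shimura theorem \cite[Chapter 8]{Shimura}, the map from pairs of holomorphic and antiholomorphic cusp forms to the first cohomology group is injective. Hence $h=0$, and so $g=0$ and $f=0$.
\end{proof}

\subsection{Completion of the proof}
We need a way of joining manifolds without losing the action or the spin structure. Let $T^r$ act on a connected spin manifold $M$, and choose an invariant metric. A loop in $T^r$ moves a frame along a loop in the oriented frame bundle. We define
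$$\kappa_M:\pi_1(T^r)\longrightarrow\Z/2$$
to be $0$ or $1$ according as this loop does or does not lift to a closed loop in the spin bundle. This homomorphism is independent of the frame and does not change when $M$ is replaced by $-M$. It is zero if the action lifts to the spin structure. For a spin toric variety it is nonzero, because some circle acts at a fixed point with weights $(1,0,\dots,0)$.

\begin{lemma}\label{lem-connect}
Let $M_1$ and $M_2$ be closed connected spin manifolds of dimension $2n\geq 4$ with effective actions of $T^r$, where $r\leq n$. Suppose that $\kappa_{M_1}=\kappa_{M_2}$. Then $M_1\sqcup M_2$ is spin bordant to a closed connected manifold with an effective action of $T^r$ and the same homomorphism $\kappa$.
\end{lemma}

\begin{proof}
The principal orbits of an effective torus action are free. So each $M_i$ contains an invariant tube $T^r\times D^{2n-r}$. Attach $T^r\times D^{2n-r}\times[0,1]$ along these tubes to the upper end of $(M_1\sqcup M_2)\times[0,1]$, using a reflection of the disc if necessary to match the orientations. A spin structure on a tube is determined by its homomorphism $\kappa$, so the two spin structures extend over the handle. After smoothing corners we obtain a spin bordism with a $T^r$-action, and its upper end is connected.
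\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We first show that the conditions are necessary. In cases (1), (2) and (3) this follows from \eqref{AH}, Theorem \ref{thm-formula}\,(1) and Remark \ref{rem-torus}, respectively. If $r>n$, then $T^r$ has no faithful real representation of dimension $2n$. So the action has no fixed points, and all Pontryagin numbers vanish by localization.

For the converse in case (4), a nonzero multiple of $M$ bounds. It is therefore bordant to the torus $T^{2n}$ with a bounding spin structure.

In each of the other cases we express $[M]$ as a rational linear combination of connected spin manifolds with effective actions of $T^r$, all having the same homomorphism $\kappa$.

In case (3) we use the toric varieties of Proposition \ref{prop-kernel}. Their homomorphisms $\kappa$ are nonzero, so they become equal after composing the actions with suitable automorphisms of $T^n$.

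In case (2), Theorem \ref{thm-formula}\,(2) shows that $[M]$ differs from a rational multiple of $[X_n]$ by an element of $\ker\varphi$. This element is a combination of spin toric varieties. For each of them, lift $\kappa$ to a surjection $\pi_1(T^n)\to\Z$. The kernel is the fundamental group of a subtorus of rank $n-1$ on which $\kappa=0$, and we restrict the action to this subtorus. We also have $\kappa_{X_n}=0$.

In case (1), the polynomial $\varphi(M)$ lies in $\eps\,\Q[\delta,\eps]$. For even $a,b\geq 4$ with $a+b=n$, the product $X_a\times X_b$ has an effective action of $T^{a-1}\times T^{b-1}=T^{n-2}$ with $\kappa=0$, and its elliptic genus is a nonzero multiple of $G_aG_b$. By Propositions \ref{prop-kernel} and \ref{prop-span}, $[M]$ is a rational combination of these products, of $X_n$, and of spin toric varieties. Each of them has an effective action with $\kappa=0$ of a torus of rank at least $n-2$, which we restrict to a subtorus of rank $r$.

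Multiplying by a positive integer, we clear the denominators and remove the torsion from the relation. Then a nonzero multiple of $M$ is spin bordant to a disjoint union of the chosen manifolds and their negatives. We may assume that the union is nonempty, by adding one of these manifolds together with its negative. Repeated use of Lemma \ref{lem-connect} makes it connected.
\end{proof}

\section{Consequences and concluding remarks}\label{sec-remarks}

\subsection{The signature and the number of fixed points}
Since the series $G_n$ does not depend on the manifold, Theorem \ref{thm-formula} ties together all the indices that occur in the elliptic genus. We write out the relation between the signature and $\Ah(M,TM_\C)$. Let $t_m$ be the tangent numbers, defined by
$$\tan z=\sum_{m\geq 1}t_m\frac{z^{2m-1}}{(2m-1)!}, \quad (t_1,t_2,t_3,t_4,t_5,\dots)=(1,2,16,272,7936,\dots).$$

\begin{corollary}\label{cor-sign}
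Let $M$ be a closed connected spin manifold of dimension $4m\geq 8$ with an effective action of $T^{2m-1}$. Then
\begin{align}\label{sign-formula}
\sign(M)=(-1)^{m-1}\,\frac{t_m}{2}\,\Ah(M,TM_\C).
\end{align}
In particular, $t_m/2$ divides the signature. If $\sign(M)=0$, then $\varphi(M)=0$. If $\sign(M)\neq 0$, then the action has at least $(2m-1)!/2$ isolated fixed points.
\end{corollary}

\begin{proof}
Put $n=2m$ and $c=\sum_pc(p)$, so that $\varphi(M)=c\,G_n$. At $(\delta,\eps)=(1,1)$ we have $s(z)=\tanh z$ and $s^2=1-s'$. Hence \eqref{G-poly} gives
\begin{align}\label{sign-c}
\sign(M)=\frac{(-1)^mt_m}{(n-1)!}\,c.
\end{align}
Next take $\delta=-\frac18-3Q$ and $\eps=Q$, and put $v=2\sinh(z/2)$. A direct substitution in \eqref{ode} shows that $1/s(z)=(1-Qv^2)/v+O(Q^2)$. As $v^2=e^z+e^{-z}-2$ and $\Ah(M)=0$, it follows that
$$\varphi(M)=-\Ah(M,TM_\C)\,Q+O(Q^2).$$
On the other hand, \eqref{G-poly} gives $G_n=2Q/(n-1)!+O(Q^2)$. Therefore
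\begin{align}\label{A-c}
\Ah(M,TM_\C)=-\frac{2c}{(n-1)!}.
\end{align}
Now \eqref{sign-formula} follows from \eqref{sign-c} and \eqref{A-c}. The remaining assertions hold because $\Ah(M,TM_\C)$ is an integer and $|c(p)|\leq 1$.
\end{proof}

The bound on the number of fixed points is attained by $\HP^2$. By \eqref{sign-c} and \eqref{A-c}, the manifold $X_n$ has nonzero signature and nonzero twisted index $\Ah(X_n,(TX_n)_\C)$. Consequently the curvature hypothesis in the theorem of Dessai \cite{Dessai05} quoted in the introduction cannot be dropped in any dimension $2n=4m>8$, even if $T^2$ is replaced by $T^{n-1}$.

\subsection{Further problems}
Theorem \ref{thm-main}, like the converse theorem of Atiyah and Hirzebruch, is a statement about nonzero multiples. We have not determined the corresponding subgroups of the integral spin bordism groups. A first step would be to find the least positive value of $|\Ah(M,TM_\C)|$ in Corollary \ref{cor-sign}. It is $1$ for $m=2$, and \eqref{A-c} shows that each copy of $Y_0$ in our construction contributes $-2$ to this index.

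Question \ref{question} can also be asked for $SU$-manifolds with actions preserving the stable complex structure. The manifolds $Y_0$ have invariant $SU(n)$-structures for odd $n$ as well as for even $n$, so they are natural candidates for the role that they play here.

\end{document}
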